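\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\g}{\Gamma_2}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Generating $\I(N_g)$ by folding]
{A short proof of the generation theorem for the Torelli group of a
non-orientable closed surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirose and Kobayashi found a normal generating set for the Torelli group
of the non-orientable closed surface of genus $g\geq4$.
We give a short proof of their theorem by induction on $g$.
It needs no presentation of a congruence subgroup.
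Instead we use an elementary argument which folds a configuration of $g$
points on a line.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $N_g$ be the connected sum of $g$ real projective planes, and let
$\M(N_g)$ be its {\it mapping class group}.
The kernels of the actions of $\M(N_g)$ on $H_1(N_g;\Z)$ and on
$H_1(N_g;\Z/2\Z)$ are the {\it Torelli group} $\I(N_g)$ and the
{\it level $2$ mapping class group} $\g(N_g)$, respectively.
Products of maps are read from right to left.

Generators for the Torelli group of an orientable closed surface go back
to Powell~\cite{p}, and Johnson~\cite{j} reduced them to a single
conjugacy class in genus at least $3$.
Putman~\cite{pu} and Hatcher--Margalit~\cite{hm} later proved Powell's
theorem by induction on the genus.
On the non-orientable side, Lickorish~\cite{l} introduced
$Y$-homeomorphisms, which generate $\M(N_g)$ together with Dehn twists.
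Szepietowski proved that $Y$-homeomorphisms generate $\g(N_g)$ \cite{s2}
and found a finite generating set for this group \cite{s3}, from which
Hirose--Sato~\cite{hs} extracted a minimal one.
Generators for $\I(N_g)$ were then obtained by
Hirose--Kobayashi~\cite{hk}.

To state their result, write $N_h^b$ and $\Sigma_h^b$ for the
non-orientable and the orientable surface of genus $h$ with $b$ boundary
components, and $t_c$ for a Dehn twist about a two-sided simple closed
curve $c$.
If $c$ separates $N_g$, then $t_c$ is a {\it BSCC map}.
If two non-separating curves $c_1$, $c_2$ form the boundary of an
oriented subsurface, and both twists are right-handed for its
orientation, then $t_{c_1}t_{c_2}^{-1}$ is a {\it BP map}.

\begin{thm}[\cite{hk}]\label{thm}
For $g\geq5$, the following two families generate $\I(N_g)$:
\begin{itemize}
 \item the BSCC maps $t_c$ where $c$ cuts $N_g$ into $N_2^1$ and a
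       non-orientable surface;
 \item the BP maps $t_{c_1}t_{c_2}^{-1}$ where $c_1\cup c_2$ cuts $N_g$
       into $\Sigma_1^2$ and a non-orientable surface.
\end{itemize}
The following three families generate $\I(N_4)$:
\begin{itemize}
 \item the BSCC maps $t_c$ where $c$ cuts $N_4$ into two copies of
       $N_2^1$;
 \item the BSCC maps $t_c$ where $c$ cuts $N_4$ into $N_2^1$ and
       $\Sigma_1^1$;
 \item the BP maps $t_{c_1}t_{c_2}^{-1}$ where $c_1\cup c_2$ cuts $N_4$
       into $\Sigma_1^2$ and an annulus.
\end{itemize}
\end{thm}

The proof in \cite{hk}, which is the only earlier one we know, starts
from generators for $\g(N_g)$ and from a finite presentation of the level
$2$ congruence subgroup of $GL(g-1;\Z)$, due to Fullarton~\cite{f},
Kobayashi~\cite{k} and Margalit--Putman.
It rewrites this presentation in new generators, lifts seven families of
relators to $\M(N_g)$, and factors each lift into BSCC maps and BP maps.
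We also start from Szepietowski's generators for $\g(N_g)$, but we use
neither the presentation nor any result of \cite{hk}.
Our other inputs are standard properties of crosscap pushing and the
classical fact that $\I(N_3)$ is trivial.

The idea is as follows.
A homology class modulo torsion is a configuration of $g$ integer points
on a line, up to translation.
Sliding the $i$-th crosscap through the $j$-th one makes the $i$-th point
jump over the $j$-th point, and we call $j$ the {\it pivot}.
A product of slides in which $k$ is never a pivot preserves the $k$-th
crosscap, so it is covered by the theorem in genus $g-1$.
It remains to see that all relations among jumps follow from those which
omit a pivot.
We prove this by folding the line at the points of the configuration.

Induction through the Birman exact sequence is borrowed from the
orientable case \cite{pu,hm}.
The folding argument is in the spirit of Silvester's computation of
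$K_2(\Z)$ (see \cite[\S10]{m}), which also lowers a norm along the orbit
of a basis vector, and of Newman's diamond lemma~\cite{n}.

Section~\ref{basic} fixes notation.
Section~\ref{preliminary} contains the topological part of the argument
and Section~\ref{folding} the algebraic part.
They are combined in Section~\ref{proofthm}.

\section{Basics on homology, BSCC maps and BP maps}\label{basic}

We view $N_g$ as a sphere with $g$ crosscaps, whose cores are
$\alpha_1,\dots,\alpha_g$.
With the usual orientations, $H_1(N_g;\Z)$ is generated by the classes
$e_i=[\alpha_i]$, subject to the single relation $2e=0$, where
$e=e_1+\cdots+e_g$.
Thus $e$ is the only element of order $2$, and $\M(N_g)$ acts on
\[
 L=H_1(N_g;\Z)/\la e\ra=\Z^g/\Z(1,\dots,1).
\]
We write $v_1,\dots,v_g$ for the coordinates of $v\in L$; they are
defined up to a common translation.
An element of $\g(N_g)$ cannot send $e_i$ to $e_i+e$, because $e$ is
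non-zero modulo $2$.
Hence
\begin{equation}\label{kernel}
 \I(N_g)=\{f\in\g(N_g)\mid f\text{ acts trivially on }L\}.
\end{equation}

Let $g\geq4$.
Call a subsurface $F\subset N_g$ {\it admissible} if it is homeomorphic
to $N_2^1$ or $\Sigma_1^2$, and its complement is connected and, when
$g\geq5$, non-orientable.
The boundary of $F$ determines a BSCC map or a BP map $t_F$, up to
inversion.
For $g=4$ the complement of $F$ is $N_2^1$, $\Sigma_1^1$ or an annulus,
by its Euler characteristic.
So for every $g\geq4$ the elements listed in Theorem~\ref{thm} are
exactly the $t_F^{\pm1}$.
Let $K_g$ be the group they generate, which is normal in $\M(N_g)$, and
put $K_3=1$.

\begin{lem}\label{easy}
We have $K_g\subset\I(N_g)$.
\end{lem}

\begin{proof}
A twist $t_c$ adds $n[c]$ to the class of a loop $x$, where $n$ is the
algebraic intersection number of $c$ and $x$, computed in the oriented
neighborhood of $c$.
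If $c$ separates, then $n=0$.
For a BP map, orient $c_1$ and $c_2$ as the boundary of $F$.
Then $[c_2]=-[c_1]$, and $n_2=-n_1$ because $x$ enters $F$ as often as it
leaves.
So $t_{c_1}$ and $t_{c_2}$ act in the same way.
\end{proof}

\section{Preliminaries}\label{preliminary}

Throughout this section $g\geq4$.

\subsection{On crosscap pushing maps}\

We recall some standard facts; see \cite{l}, \cite{ko} and
\cite[Section~2]{s3}.
Let $N^{(i)}\cong N_{g-1}$ be obtained from $N_g$ by replacing the $i$-th
crosscap with a disk centered at a point $p_i$.
A mapping class of $(N^{(i)},p_i)$ has a representative which is the
identity or a reflection on this disk, and which therefore extends over
the crosscap.
This defines the {\it blowup homomorphism}
$b_i:\M(N^{(i)},p_i)\to\M(N_g)$.
Its composition with the first map of the Birman exact sequence
\[
 \pi_1(N^{(i)},p_i)\to\M(N^{(i)},p_i)\to\M(N^{(i)})\to1
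\]
is the {\it crosscap pushing map} $s_i:\pi_1(N^{(i)},p_i)\to\M(N_g)$.
We multiply loops in the order which makes $s_i$ a homomorphism.
It has the following properties.
\begin{enumerate}
 \item[(P1)] Let $\gamma$ be a one-sided simple loop at $p_i$, and let
       $F\cong N_2^1$ be its regular neighborhood with the $i$-th
       crosscap put back.
       Then $s_i(\gamma)$ is a $Y$-homeomorphism supported in $F$.
       It reverses $\alpha_i$, and its square is a Dehn twist about
       $\partial F$.
 \item[(P2)] Let $a$ and $a'$ be the boundary curves of an oriented
       annulus in $N^{(i)}$ containing the disk.
       Then $t_at_{a'}^{-1}\in\im s_i$, where both twists are
       right-handed for the annulus.
\end{enumerate}

For each $i$, choose standard generators $\gamma_j$ $(j\neq i)$ of
$\pi_1(N^{(i)},p_i)$.
Thus $\gamma_j$ is a one-sided simple loop meeting only the $j$-th
crosscap, and for $j<k<l$ the product $\gamma_j\gamma_k\gamma_l$ is
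represented by a one-sided simple loop meeting only those three
crosscaps.
Put $y_{ij}=s_i(\gamma_j)$, and let $W$ be the group generated by all
the $y_{ij}$, that is, by all the groups $\im s_i$.

By (P1), $y_{ij}$ sends $e_i$ to $-e_i$ and fixes $e_k$ for $k\neq i,j$.
As it fixes $e$, it sends $e_j$ to $e_j+2e_i$.
So $W\subset\g(N_g)$, and on $L$
\begin{equation}\label{jump}
 y_{ij}\text{ replaces }v_i\text{ by }2v_j-v_i
 \text{ and keeps the other coordinates.}
\end{equation}

The next computation parallels one made by
Kobayashi~\cite[Section~3.3]{k2} for pushing a boundary component.

\begin{lem}\label{push}
For each $i$, we have $\im s_i\cap\I(N_g)\subset K_g$.
\end{lem}

\begin{proof}
The loops $\gamma_j$ and $\gamma_j\gamma_k\gamma_l$ $(j<k<l)$ miss some
crosscap of $N^{(i)}$ when $g\geq5$, so the subsurfaces which (P1)
attaches to them are admissible.
Hence, modulo $K_g$,
\[
 y_{ij}^2=1,\qquad y_{ij}y_{ik}y_{il}=y_{il}y_{ik}y_{ij}.
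\]
The second relation says $(y_{ij}y_{ik}y_{il})^2=1$, so by conjugation
and inversion it holds for every order of $j,k,l$.
Fix $k\neq i$.
Modulo $K_g$, the elements $y_{ij}y_{ik}$ then commute with each other,
and conjugation by $y_{ik}$ inverts them.
So every element of $\im s_i$ is congruent to a product
\[
 y_{ik}^{\varepsilon}\prod_{j\neq i,k}(y_{ij}y_{ik})^{n_j},
 \qquad\varepsilon\in\{0,1\},\quad n_j\in\Z.
\]
By \eqref{jump}, this product sends $e_i$ to $(-1)^\varepsilon e_i$, and
if $\varepsilon=0$ it sends $e_j$ to $e_j+2n_je_i$ for $j\neq i,k$.
It acts trivially only if $\varepsilon$ and all $n_j$ vanish.
\end{proof}

\subsection{On mapping classes preserving a crosscap}\

The induction on the genus enters through the following lemma.

\begin{lem}\label{stab}
If $\I(N_{g-1})=K_{g-1}$, then $\im b_k\cap\I(N_g)\subset K_g$ for each
$k$.
\end{lem}

\begin{proof}
Let $f=b_k(f')\in\I(N_g)$.
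Collapsing $\alpha_k$ induces a surjection
$H_1(N_g;\Z)\to H_1(N^{(k)};\Z)$ which intertwines $f$ and $f'$.
So the image of $f'$ in $\M(N^{(k)})$ lies in the Torelli group, and is a
product of maps $t_F^{\pm1}$ with $F$ admissible in $N^{(k)}$.
(For $g=4$ the product is empty.)
Isotope each $F$ off the disk around $p_k$.
Then $F$ is also admissible in $N_g$, since its complement is still
connected and now contains the $k$-th crosscap.
The same product therefore defines an element $h\in K_g$.
By the Birman exact sequence $h^{-1}f\in\im s_k$, and so
$h^{-1}f\in K_g$ by Lemmas~\ref{easy} and \ref{push}.
\end{proof}

\subsection{On the level $2$ mapping class group}\

For a subset $I\subset\{1,\dots,g\}$ with four elements, Szepietowski
uses a two-sided simple closed curve $\alpha_I$ which crosses $\alpha_i$
once for each $i\in I$ and misses the other crosscaps.
We need nothing more about this curve.
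The following is contained in \cite[Theorem~3.2 and the remark ending
Section~3]{s3}.

\begin{thm}[\cite{s3}]\label{szep}
For $g\geq4$, the group $\g(N_g)$ is generated by certain
$Y$-homeomorphisms, each lying in one of the groups $\im s_i$, together
with the elements $t_{\alpha_I}^2$ for $|I|=4$.
\end{thm}

The telescoping product in the next proof is used in
\cite[Section~3]{s3} for a curve through two crosscaps, and in
\cite[Section~5]{hk} for a curve through four.

\begin{lem}\label{level}
We have $\g(N_g)=WK_g$.
\end{lem}

\begin{proof}
By Theorem~\ref{szep} it is enough to show $t_a^2\in WK_g$ for
$a=\alpha_I$.
Replace the $g-4$ crosscaps outside $I$ with disks, obtaining $N_4$.
There $a$ is non-separating and dual to the first Stiefel--Whitney class,
so cutting along $a$ gives $\Sigma_1^2$.
Choose an oriented annulus $A\subset N_4$ which has $a$ as a boundary
curve and contains all the disks.
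Let $a'$ be its other boundary curve, and let $F\cong\Sigma_1^2$ be the
closure of its complement.
Then $F$ is admissible in $N_g$.

Take $t_a$ and $t_{a'}$ right-handed for $A$.
Dividing $A$ into parallel annuli with one disk each and applying (P2),
we get $t_at_{a'}^{-1}\in W$.
(For $g=4$ this element is trivial.)
Since $N_4$ is non-orientable, an orientation of $F$ matches that of $A$
along exactly one of $a$ and $a'$.
Hence $t_{a'}t_a=t_F^{\pm1}$, and
$t_a^2=(t_at_{a'}^{-1})(t_{a'}t_a)\in WK_g$.
\end{proof}

\section{A criterion for faithfulness}\label{folding}

This section is purely algebraic.
Let $g\geq4$, and let $G$ be a group which is generated by elements
$y_{ij}$ $(1\leq i,j\leq g,\ i\neq j)$ and acts on $L$ by the rule
\eqref{jump}.
For $J\subset\{1,\dots,g\}$, let $G_J$ be the subgroup generated by all
$y_{ij}$ whose pivot $j$ belongs to $J$.

\begin{prop}\label{faithful}
If $G_J$ acts faithfully on $L$ for every proper subset $J$, then so does
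$G$.
\end{prop}

We assume the hypothesis for the rest of the section.
Since $g\geq4$, any identity involving at most three pivots can be
checked on $L$.
In particular:
\begin{itemize}
 \item $y_{ij}^2=1$, and $y_{ij}$ commutes with $y_{kl}$ if
       $i\notin\{k,l\}$ and $k\notin\{i,j\}$;
 \item the element $z=\prod_{i\neq j}y_{ij}$ acts as $-1$, so it is
       independent of $j$ and central.
\end{itemize}

\subsection{Folds}\

The {\it width} of $v\in L$ is $\max_iv_i-\min_iv_i$.
An index $p$ is {\it inner} for $v$ if $\min_iv_i<v_p<\max_iv_i$.
For any index $p$, the {\it fold} of $v$ at $p$ is
\[
 f_p(v)=\prod_{i\,:\,v_i<v_p}y_{ip}\in G.
\]
The coordinates of $f_p(v)v$ are $v_p+|v_i-v_p|$.
Hence folding at an inner index strictly lowers the width.

We must keep track of points which coincide.
For $j\neq l$, put $L_{jl}=\{u\in L\mid u_j=u_l\}$, and let $A_{jl}$ be
the subgroup of $G_{\{j,l\}}$ which fixes $L_{jl}$ pointwise.
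It contains $y_{jl}$, $y_{lj}$, and $y_{ij}y_{il}$ for $i\neq j,l$.
Let $A(v)$ be the group generated by $z$ and all $A_{jl}$ with $v_j=v_l$.
Its elements send $v$ to $\pm v$, and $A(-v)=A(v)$.
By the definition of $z$,
\begin{equation}\label{sides}
 f_p(-v)f_p(v)^{-1}=z\prod_{i\neq p\,:\,v_i=v_p}y_{ip}\in A(v).
\end{equation}

\begin{lem}\label{tie}
A fold $f=f_p(v)$ normalizes $A(v)$, and $A(v)\subset A(fv)$.
\end{lem}

\begin{proof}
Suppose $v_j=v_l$ with $j\neq l$.
Then $f$ moves both or neither of the points $j$ and $l$, so
$fL_{jl}=L_{jl}$.
This gives the second claim.
As $f^2=1$, the first follows once we show that each
$h\in fA_{jl}f^{-1}$ lies in $A_{jl}$.

The element $h$ lies in $G_{\{j,l,p\}}$ and fixes $L_{jl}$ pointwise.
Multiplying by the reflection $y_{jl}\in A_{jl}$ if necessary, we may
assume that $h$ has determinant $1$ on $L$.
Since $G$ acts trivially on $L/2L$, we have $he_j=e_j+2x$ for some
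$x\in L$.
As $u-(u_j-u_l)e_j\in L_{jl}$ for all $u\in L$, it follows that
\[
 hu=u+2(u_j-u_l)x.
\]
This map has determinant $1+2(x_j-x_l)$.
So $x_j=x_l$, and we can write $x=\sum_{i\neq j,l}n_ie_i$.
Then $h$ acts on $L$ in the same way as
$\prod_{i\neq j,l}(y_{ij}y_{il})^{n_i}\in A_{jl}$.
At most three pivots are involved, so the two elements are equal.
\end{proof}

\begin{lem}\label{dihedral}
Let $u\in L$ with $u_j\neq u_l$, and let $h\in G_{\{j,l\}}$.
If neither $j$ nor $l$ is inner for $u$ or for $hu$, then $h\in A(u)$.
\end{lem}

\begin{proof}
We can eliminate $y_{jl}$ and $y_{lj}$ by means of $z$.
So $G_{\{j,l\}}$ is generated by $z$ and the mutually commuting subgroups
$\la y_{ij},y_{il}\ra$ for $i\neq j,l$.
Replacing $h$ by $zh$ if necessary, we may assume
$h=\prod_{i\neq j,l}h_i$, where $h_i$ is an alternating word in $y_{ij}$
and $y_{il}$.

Let $\Delta$ be the closed interval with endpoints $u_j$ and $u_l$.
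The letters of $h_i$ act on the $i$-th coordinate as the reflections in
these endpoints.
By assumption, both $u_i$ and its image lie in $\Delta$.
An alternating word of length at least $2$ moves $\Delta$ off itself.
Hence either $h_i=1$, or $h_i=y_{ij}$ and $u_i=u_j$, or $h_i=y_{il}$ and
$u_i=u_l$.
In each case $h_i\in A(u)$.
\end{proof}

\subsection{Proof of Proposition~\ref{faithful}}\

By the width and the inner indices of $w\in G$ we mean those of $we_1$.
To fold $w$ at $p$ is to replace it with
\[
 \varphi_p(w)=f_p(we_1)\,w.
\]
Put $P=G_{\{2,\dots,g\}}$.
Elements of $P$ send $e_1$ to $\pm e_1$, so they have no inner index.
Call $w$ {\it reducible} if a finite, possibly empty, sequence of folds
at inner indices carries it into $P$.
We show in three steps that every element of $G$ is reducible.
In each step $v$ denotes $we_1$.

\medskip
\noindent{\bf Step 1.}
{\it If $w$ is reducible and $a\in A(v)$, then $aw$ is reducible.}

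We use induction on the width.
If $w\in P$, then $A(v)=A(e_1)\subset P$, so $aw\in P$.
Otherwise $\varphi_p(w)=fw$ is reducible for some inner index $p$, where
$f=f_p(v)$.
Since $av=\pm v$, the index $p$ is also inner for $aw$.
By \eqref{sides} and Lemma~\ref{tie},
\[
 \varphi_p(aw)=f_p(\pm v)\,aw\in A(v)fA(v)w=A(v)fw\subset A(fv)fw.
\]
As $fw$ has smaller width than $w$, the element $\varphi_p(aw)$ is
reducible by induction.
Hence so is $aw$.

\medskip
\noindent{\bf Step 2.}
{\it For any index $l$, the element $w$ is reducible if and only if
$\varphi_l(w)$ is.}

If $l$ is not inner, one of $f_l(v)$ and $f_l(-v)$ is trivial.
Then $f_l(v)\in A(v)$ by \eqref{sides}, and Step~1 gives both directions.
If $l$ is inner, the ``if'' part holds by definition, and we prove the
converse by induction on the width.

Let $w$ be reducible.
It has an inner index, so it is not in $P$, and $w_1=\varphi_j(w)$ is
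reducible for some inner index $j$.
Put $w_2=\varphi_l(w)$.
We may assume $j\neq l$.

Suppose first that $v_j=v_l$.
Then
\[
 w_2w_1^{-1}=\prod_{i\,:\,v_i<v_j}y_{il}y_{ij}\in A_{jl}\subset A(w_1e_1),
\]
so $w_2$ is reducible by Step~1.

Suppose next that $v_j\neq v_l$.
Starting from each of $w_1$ and $w_2$, keep folding at an inner index
belonging to $\{j,l\}$, as long as there is one.
The width drops each time, so we stop at some elements $w_1'$ and $w_2'$
of the coset $G_{\{j,l\}}w$.
By induction $w_1'$ is reducible.
The group $G_{\{j,l\}}$ preserves the distance between the $j$-th and
$l$-th points, so Lemma~\ref{dihedral} applies to $u=w_1'e_1$ and gives
$w_2'\in A(u)w_1'$.
By Step~1, $w_2'$ is reducible, and hence so is $w_2$.

\medskip
\noindent{\bf Step 3.}
{\it If $w$ is reducible, then so is $y_{il}w$ for all $i\neq l$.}

If $v_i=v_l$, this is a case of Step~1.
Otherwise $y_{il}$ moves the $i$-th point to the other side of the $l$-th
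point.
So exactly one of $f_l(v)$ and $f_l(y_{il}v)$ has the factor $y_{il}$,
and their other factors agree.
Thus $\varphi_l(y_{il}w)=\varphi_l(w)$, and Step~2 applies.

\medskip
The identity is reducible and the involutions $y_{il}$ generate $G$, so
every $w\in G$ is reducible.
If $w$ acts trivially on $L$, then $we_1=e_1$ has no inner index, and
therefore $w\in P$.
Since $P$ acts faithfully, $w=1$.
\qed

\begin{rem}
Each relator of the rewritten presentation in \cite[Section~3.3]{hk} has
at most three pivots, so Proposition~\ref{faithful} could also be deduced
from that presentation.
The proof above avoids having to find the relators.
\end{rem}

\section{Proof of Theorem~\ref{thm}}\label{proofthm}

We prove $\I(N_g)=K_g$ by induction on $g\geq3$.
For $g=3$, the action on $L$ is an isomorphism $\M(N_3)\to GL(2;\Z)$
(see \cite{bc} and \cite[Proposition~4.1]{s3}), so $\I(N_3)=1=K_3$.

Let $g\geq4$, and let $G$ be the image of $W$ in $\M(N_g)/K_g$.
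By Lemma~\ref{easy}, $G$ acts on $L$, and its generators obey
\eqref{jump}.
Fix $k$.
Every $y_{ij}$ with $j\neq k$ lies in $\im b_k$: for $i=k$ this holds by
definition, and for $i\neq k$ its support misses the $k$-th crosscap.
If a word in these elements acts trivially on $L$, then it lies in
$\I(N_g)$ by \eqref{kernel}, and hence in $K_g$ by Lemma~\ref{stab}.
Thus $G_J$ acts faithfully whenever $k\notin J$.
Since $k$ was arbitrary, Proposition~\ref{faithful} shows that $G$ acts
faithfully, that is, $W\cap\I(N_g)\subset K_g$.

Now let $f\in\I(N_g)$.
By Lemma~\ref{level} we can write $f=wh$ with $w\in W$ and $h\in K_g$.
Then $w\in W\cap\I(N_g)\subset K_g$, so $f\in K_g$.
Together with Lemma~\ref{easy}, this gives $\I(N_g)=K_g$.
\qed

\end{document}
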